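# Efficiency of karma economies and the supply of karma it requires

Claude

*Autonomous unpublished manuscript*

## Abstract

Karma mechanisms allocate a scarce resource through repeated auctions in a currency that circulates only among the users. Their stationary Nash equilibria appear nearly efficient in computations. We prove this for the pay-bid-to-society mechanism, with integer bids and Markov urgency. Let $\alpha$ be the discount factor, $\bar k$ the average karma, and $L=\log(e/(1-\alpha))$. If $\bar k\ge C/\sqrt{1-\alpha}$, then every equilibrium of a homogeneous population loses only $O((1-\alpha)L+L^2/\bar k^2)$ against an omniscient planner. The rate is sharp up to logarithmic factors, and the threshold on $\bar k$ is sharp up to a constant. Some equilibrium meets the same bound as soon as $\bar k\ge CL$. Between the two thresholds, efficient and inefficient equilibria can coexist, which answers the open question of uniqueness in the negative. For heterogeneous populations we prove approximate Pareto efficiency, envy-freeness and ex-post fairness.

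## 1 Introduction

Road space, rides and bandwidth are contested every day by users whose needs change and are known only to themselves. Prices can reveal these needs, but they also favor the wealthy. A karma economy replaces money with points that are spent when a user takes the resource and returned to the population afterwards.

Elokda, Bolognani, Censi, Dörfler and Frazzoli [1] modelled this economy as a dynamic population game and introduced its stationary Nash equilibrium. Their computed equilibria come close to the optimal allocation when agents are patient. This observation is the main argument for karma, and to our knowledge it has not been proved. The same paper finds that agents hoard karma when they do not discount at all, and it leaves uniqueness of the equilibrium open.

We analyze their *pay bid to society* mechanism without modification. Write $\delta=1-\alpha$ and $L=\log(e/\delta)$. For a homogeneous population and small $\delta$, the results are as follows.

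| Average karma | Result |
|---|---|
| $\bar k\ge C/\sqrt\delta$ | **Every** equilibrium has efficiency loss $O(\delta L+L^2/\bar k^2)$, hence $O(\delta L^2)$ (Theorems 1 and 2). |
| $\bar k\ge C/\sqrt\delta$ | In an example, every equilibrium has loss $\Omega(\delta)$ (Theorem 4). |
| $\bar k\ge CL$ | **Some** equilibrium has loss $O(\delta L+L^2/\bar k^2)$ (Theorems 1 and 2). |
| $\bar k\le c/\sqrt\delta$ | In an example, some equilibrium has loss at least $1/100$ (Theorem 5). |

Theorem 3 treats agents who differ in urgency and patience. The mechanism uses no knowledge of the urgency processes, although the constants in the bounds depend on them.

The nearly linear rate comes from a self-improving estimate. Let $R$ be the amount by which agents fall short of what they could earn if karma had to balance only on average. Following the best balanced bidding rule makes karma a random walk, and this gives $R=O(\sqrt\delta)$. However, competition forces equally urgent agents to spread their bids. A deviating agent can use the high and low bids of its own peers to steer its karma, at a cost of only $R/2$. Hence $R\le R/2+O(\delta L)$. The argument needs no concavity of the value function and no monotonicity of the policy.

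### 1.1 Related works

#### 1.1.1 Karma mechanisms

Karma games were proposed in [2] and formalized in [1]. They have since been applied to congestion and vehicle charging [3, 4] and tested in experiments [5]. The closest welfare result is [6], which relates a *karma equilibrium* to maximum Nash welfare. There the budget must hold only as a long-run average, so agents never run out of karma. We study the discounted game with its hard constraint. Berriaud et al. [7] show that an adaptive pacing strategy forms an approximate equilibrium of a uniform-price karma auction. Their result concerns that strategy rather than all equilibria.

#### 1.1.2 Mechanism design without money

Linking many decisions relaxes incentive constraints [8]. For a fixed set of agents with known value distributions, [9, 10] determine how fast purpose-built mechanisms approach the first best. The rate is $\delta$ for smooth distributions, generically $\sqrt\delta$ for discrete ones, and can be exponential when exact ties are frequent. In the model of [9], budget-based mechanisms cannot beat $\sqrt\delta$. Our population model is different, and we do not claim optimality among all mechanisms.

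#### 1.1.3 Artificial currency mechanisms

Gorokh, Banerjee and Iyer [11] turn monetary mechanisms into approximately truthful artificial currency mechanisms, using the value distributions. Csóka [12] proves a Pareto price of anarchy of $1.283$ for finitely repeated first-price auctions in a currency that is burned. His individual guarantee yields asymptotic efficiency for symmetric agents, and its benchmark for a share of one half is our $D_\tau$.

In scrip systems [13, 14] the price is fixed at one token, and too many tokens destroy trade. With karma the price is set by bidding, and the danger is too few tokens. Green and Zhou prove near-efficiency of fiat money for patient price takers [15] and exhibit indeterminate price levels under random matching [16].

Several of our tools are standard. Lagrangian relaxation of a budget is used in [17], and the exponential drift bound goes back to [18]. Logarithmic buffers under two-sided drift appear in queueing [19]. Efficiency of symmetric first-price auctions is treated in [20].

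### 1.2 Organization of the paper

Section 2 describes the mechanism and the game. Section 3 bounds the regret and karma holdings at equilibrium, and Section 4 derives the welfare guarantees. Section 5 gives the lower bounds. Appendix A contains the existence statement that we need.

### 1.3 Notation

We write $\mathbb N=\{0,1,\dots\}$ and $x^+=\max\{x,0\}$ for the positive part; $k^+$ alone denotes next-round karma. The symbols $c,C$ and $O(\cdot)$ involve positive constants that may change between occurrences. They depend only on the type fractions and urgency processes, never on the discount factors, the average karma or the equilibrium.

## 2 A game-theoretic model of the karma economy

### 2.1 The mechanism

A continuum of agents of mass one is randomly matched in pairs in every round. An agent with karma $k\in\mathbb N$ submits a bid $b\in\{0,\dots,k\}$.

> **Pay bid to society (PBS).** The higher bidder receives the resource and pays its bid. Ties are settled by a fair coin. If the payment per capita is $p$, every agent then receives an independent lump sum $Y\in\{\lfloor p\rfloor,\lfloor p\rfloor+1\}$ with mean $p$.

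Thus $k^+=k-bI+Y$, where $I$ indicates a win.

### 2.2 Types, states and rewards

There are finitely many types $\tau$, with fractions $g_\tau>0$ and discount factors $\alpha_\tau\in[0,1)$. Put $\delta_\tau=1-\alpha_\tau$ and $L_\tau=\log(e/\delta_\tau)$. Each agent has a private urgency state, which follows an exogenous Markov chain independently of other agents. We write $u$ for both the state and its value. Different states may have equal values.

**Assumption 1.** The urgency chain of each type is finite and irreducible. Its values are positive and not all equal.

Let $\mu_\tau$ be the stationary law of the chain and $\bar u_\tau$ the mean urgency. Let $u_{\min}$ and $u_{\max}$ be the extreme values over all types. An agent earns $uI$ in each round. This differs from the reward $-u(1-I)$ of [1] by a term that bids do not affect.

If $\nu$ is the distribution of bids, a bid $b$ wins with probability $w(b)=\sum_{j<b}\nu(j)+\nu(b)/2$. For independent $b,b'\sim\nu$,
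$$p=\mathbb E[b\,w(b)]=\tfrac12\mathbb E\max\{b,b'\}\ge\tfrac12\mathbb E\,b .$$
We measure karma on the scale $P=\lfloor p\rfloor+1$. Markov's inequality gives, for integers $M\ge1$,
$$w(MP)\ge1-2/M. \tag{1}$$

### 2.3 Solution concept

**Definition 1** ([1]). A *stationary Nash equilibrium*, or simply an *equilibrium*, consists of a type-state distribution $d$ and bidding policies $\pi_\tau[b\mid u,k]$. Given the induced $\nu$ and $p$, the distribution $d$ is stationary, and in every state $\pi_\tau$ uses only bids that maximize its own discounted $Q$-function.

We consider equilibria with finite average karma $\bar k$. The value function $V_\tau(u,k)$ solves the Bellman optimality equation. Hence no feasible strategy earns more, even one that randomizes and observes past opposing bids and tie-breaking coins.

Let $\mathbb E_\tau$ be the expectation over the states and bids of type $\tau$, and let $U_\tau=\mathbb E_\tau[u\,w(b)]$ be its mean reward. Stationarity gives
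$$\mathbb E_\tau[b\,w(b)]=p,\qquad U_\tau=\delta_\tau\,\mathbb E_\tau V_\tau,\qquad k\ge\lfloor p\rfloor\ \text{almost surely}. \tag{2}$$

Theorem 1 of [1] asserts existence for a general class of mechanisms. Its proof treats the distributions with mean exactly $\bar k$ as a closed subset of $\ell^1$. They are not: put mass $1/n$ at $n\bar k$ and the rest at $0$. We therefore rely on Appendix A instead.

### 2.4 Social welfare measures

The benchmark `DICT` of [1] gives the resource to the more urgent agent. In a population consisting only of type $\tau$, it yields the mean reward
$$D_\tau=\tfrac12\mathbb E\max\{u,u'\},\qquad u,u'\sim\mu_\tau\ \text{independent}.$$
With a single type, the *efficiency loss* is
$$\mathrm{Loss}=D-U=\mathbb E[(u-u')^+(1-I)], \tag{3}$$
where $u'$ is the opponent's urgency.

## 3 Equilibrium bids and karma holdings

Fix an equilibrium in which every $\delta_\tau$ is at most a sufficiently small constant $\delta_0$. Fix also a type, and drop its subscript.

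Let $T\ge1$ be independent of everything else, with $\Pr(T>t)=\alpha^t$. A discounted reward is then the expected total reward of rounds $0,\dots,T-1$. We have $\mathbb ET=1/\delta$ and $\mathbb ET^2\le2/\delta^2$.

For a function $f$ of urgency, the Poisson equation of the chain writes $\sum_{t<n}(f(u_t)-\mu(f))$ as a martingale with increments $O(\|f\|_\infty)$ plus a remainder $O(\|f\|_\infty)$. In particular, from any initial state,
$$\mathbb E\sum_{t<T}f(u_t)=\mu(f)/\delta+O(\|f\|_\infty). \tag{4}$$

We also use a standard comparison lemma (cf. [21]).

**Lemma 1.** Suppose that a Markov kernel $\mathsf P$ preserves a probability $d$, and that $\mathsf Pf\le f-g+h$ for finite functions $f,g,h\ge0$. Then $\mathbb E_dg\le\mathbb E_dh$.

*Proof.* The bounded function $\mathsf P\min\{f,n\}-\min\{f,n\}$ has mean zero. It is at most $h-g$ where $f<n$, and at most $0$ elsewhere. Let $n\to\infty$. ∎

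### 3.1 Bidding on credit

A *plan* is a strategy that ignores the karma constraint. For a plan, write
$$S_t=\sum_{s<t}(Y_s-b_sI_s),\qquad Z=\max_{t\le T}(-S_t)\ge0$$
for its net income and its largest debt.

**Lemma 2.** If the bids of a plan are at most $B$, then for all $k\ge\lfloor p\rfloor$,
$$V(u,k)\ge\mathbb E\sum_{t<T}u_tI_t-\frac{u_{\max}}P\,\mathbb E(2B-k+Z)^+ .$$

*Proof.* Simulate the plan against the actual opposing bids and coins. Submit its bid when affordable, and bid $0$ otherwise. Call a round a *miss* if the bid is unaffordable and the plan wins. In all other rounds the agent pays what the plan pays and wins whenever it wins. So its karma is
$$k_t=k+S_t+\sum_{\text{misses }s<t}b_s .$$
Since $k_t\ge\lfloor p\rfloor$ always holds, each missed bid is at least $P$. If $t$ is the last miss before $T$, the missed bids sum to $k_t+b_t-k-S_t\le2B-k+Z$. Each miss costs at most $u_{\max}$. ∎

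A *rule* $\sigma$ is a plan that draws the bid from a distribution depending only on the current urgency state. With $u\sim\mu$, put
$$\mathrm{val}(\sigma)=\mathbb E[u\,w(b)],\qquad\mathrm{pay}(\sigma)=\mathbb E[b\,w(b)].$$
Suppose that $\sigma$ bids at most $MP$ and $\mathrm{pay}(\sigma)\le p$. Then $S_t$ is the sum of a nonnegative drift, a martingale with increments $O(MP)$, and a remainder $O(MP)$. By (4) and Doob's inequality,
$$\mathbb E\sum_{t<T}u_tI_t\ge\frac{\mathrm{val}(\sigma)}\delta-C,\qquad\mathbb EZ\le\frac{CMP}{\sqrt\delta}. \tag{5}$$

The next lemma says that the lump sum cannot buy almost all the wins. Let $\eta=u_{\min}/(4u_{\max})$ and $c_1=\eta/6$.

**Lemma 3.**

(i) If a distribution $\rho$ on $\mathbb N$ has $\mathbb E_\rho[b\,w(b)]\le p$, then $\mathbb E_\rho w(b)\le1-\eta$.

(ii) If $w(b)\ge1-\eta/2$, then $b\,w(b)\ge p+c_1P$.

*Proof.* (i) Some type $\tau'$ wins with average probability at most $1/2$. Hence $U_{\tau'}\le\bar u_{\tau'}-u_{\min}/2\le(1-2\eta)\bar u_{\tau'}$.

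Let this type draw bids from $\rho$ regardless of urgency, truncated at $\lceil4/\eta\rceil P$. By (1), truncation lowers the winning probability by at most $\eta/2$. Lemma 2, (5) and (2) give
$$U_{\tau'}\ge\bar u_{\tau'}(\mathbb E_\rho w-\eta/2)-C\sqrt{\delta_{\tau'}}.$$
This proves (i) for small $\delta_0$.

(ii) Put $x=b\,w(b)$. Since $w(0)\le1/2$, we have $b\ge1$ and $x\ge7/8$. Part (i) gives $x>p$, so $x\ge P/3$. Now apply (i) to bidding $b$ with probability $p/x$ and $0$ otherwise. This gives $(p/x)(1-\eta/2)\le1-\eta$, so $x-p\ge\eta x/2$. ∎

### 3.2 The shadow price of karma

Fix the constants
$$c_2=\eta u_{\min}/2,\qquad M_1=\lceil2u_{\max}/c_2\rceil,\qquad M_2=\lceil2u_{\max}M_1/c_2\rceil,$$
and the bids $H=M_1P$ and $B=M_2P\ge H$. By (1), $w(H)\ge1-\eta/2$ and $\bar u\,w(H)\ge\bar u-c_2$. By Lemma 3(i), a rule with $\mathrm{pay}(\sigma)\le p$ has $\mathrm{val}(\sigma)\le\bar u-2c_2$. Therefore
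$$\bar u\,w(H)\ge\mathrm{val}(\sigma)+c_2\qquad\text{whenever }\mathrm{pay}(\sigma)\le p. \tag{6}$$

Consider the finite linear program that maximizes $\mathrm{val}(\sigma)$ over rules with bids at most $B$ and $\mathrm{pay}(\sigma)\le p$. Let $\sigma^*$ be a solution, $U^*$ its value, and $\lambda\ge0$ a multiplier of the payment constraint. Define
$$\psi(u)=\sup_{b\in\mathbb N}(u-\lambda b)w(b)\ge0,\qquad\gamma(u,b)=\psi(u)-(u-\lambda b)w(b)\ge0,$$
and let $\mathrm{gap}(\sigma)=\mathbb E\gamma(u,b)$.

**Lemma 4.**

(i) We have $\lambda\ge c/P$. If $p\ge1$, then also $\lambda\le2u_{\max}/P$.

(ii) The supremum $\psi(u)$ is attained at a bid at most $B$. For $b>B$ we have $\lambda b\,w(b)\le2\gamma(u,b)$.

(iii) We have $U^*=\mu(\psi)+\lambda p$, $\ \mathrm{pay}(\sigma^*)=p$ and $\mathrm{gap}(\sigma^*)=0$.

*Proof.* Duality gives $U^*=\lambda p+\mathbb E\max_{b\le B}(u-\lambda b)w(b)$. Taking $b=H$ and using (6) yields $U^*\ge U^*+c_2-\lambda H$, so $\lambda\ge c_2/H$. Taking $b=0$ yields $\lambda p\le u_{\max}$. This proves (i).

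It follows that $\lambda B\ge2u_{\max}$. For $b>B$ we thus have $(u-\lambda b)w(b)\le-\lambda b\,w(b)/2$, which proves (ii). Part (iii) follows from (ii) and complementary slackness. ∎

Consequently, every rule with finite payment satisfies
$$\mathrm{val}(\sigma)=U^*+\lambda(\mathrm{pay}(\sigma)-p)-\mathrm{gap}(\sigma). \tag{7}$$
The equilibrium distribution of bids given urgency is a rule with payment $p$, by (2). So the *regret* of the type is
$$R:=U^*-U=\mathbb E_\tau\gamma(u,b)\ge0 .$$

### 3.3 Karma holdings

An agent that holds much karma can spend it. A good plan therefore bounds regret and holdings at the same time. Put $x(k)=\min\{k/P,\,1/\delta\}$.

**Lemma 5.** Let $\xi\ge0$ and $A\ge1$. Suppose that a plan with bids at most $B$ satisfies, from every initial urgency state,
$$\mathbb E\sum_{t<T}u_tI_t\ge\frac{U^*-\xi}\delta-A,\qquad\mathbb EZ\le AP.$$
Then $(R-\xi)/\delta+c\,\mathbb E_\tau x(k)\le CA$.

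*Proof.* Start at $(u,k)$ with $k\ge\lfloor p\rfloor$. Write $x=x(k)$ and $\theta=c_2/(u_{\max}M_1^2)\le1$. Simulate the given plan, but in each round, independently with probability $\theta\delta x$, bid $H$ instead. By (4) and (6), the new plan earns at least
$$(U^*-\xi)/\delta+c_2\theta x-CA .$$

Let $N$ be the number of replaced rounds before $T$. The largest debt of the new plan is at most $Z+HN$, and $\mathbb EN^2\le2\theta^2x^2+\theta x$. If $x>0$, the inequality $(y-x)^+\le y^2/(4x)$ gives
$$\frac1P\,\mathbb E(HN-k)^+\le\mathbb E(M_1N-x)^+\le M_1^2\Big(\frac{\theta^2x}2+\frac\theta4\Big).$$
If $x=0$, then $N=0$ and the same bound holds. Lemma 2 and the choice of $\theta$ now yield
$$V(u,k)\ge(U^*-\xi)/\delta+c_2\theta x/2-CA .$$
Average over the equilibrium distribution and use (2). ∎

The function $x$ ignores very rich agents. The next lemma shows that they cannot hold most of the karma.

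**Lemma 6.** $\ \mathbb E_\tau k\le CP\,\mathbb E_\tau x(k)$.

*Proof.* Let $m$ be a large integer constant and $\Lambda=m^2P/\delta$. An agent with $k_0>\Lambda$ can afford the bid $mP$ for $\lfloor m/\delta\rfloor$ rounds. Its equilibrium play does at least as well, so by (1),
$$u_{\min}\,\mathbb E\sum_{t<T}(1-w(b_t))\le\frac{u_{\max}}\delta\Big(\frac2m+e^{1-m}\Big).$$
The expected number of rounds $t<T$ with $w(b_t)<1-\eta/2$ is therefore at most $C/(m\delta)$. In every other round, Lemma 3(ii) applies to $\min\{b_t,H\}$. Hence, for large enough $m$, the variable
$$X=\sum_{t<T}\big(Y_t-\min\{b_t,H\}I_t\big)$$
satisfies $\mathbb EX\le-c_1P/(2\delta)$. Moreover $|X|\le HT$ and $k_T\le k_0+X$.

Let $f(k)=((k-\Lambda)^+)^2$. For $k_0>\Lambda$ we obtain
$$\mathbb Ef(k_T)\le f(k_0)-\frac{c_1P}\delta(k_0-\Lambda)+\frac{2H^2}{\delta^2}.$$
For $k_0\le\Lambda$ we have $f(k_T)\le P^2T^2\mathbf 1\{k_T>\Lambda\}$.

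The transition from time $0$ to time $T$ preserves the equilibrium distribution. When the chain starts from that distribution, $k_T$ is independent of $T$. Lemma 1 gives
$$\frac{c_1P}\delta\,\mathbb E_\tau(k-\Lambda)^+\le\frac{2H^2+2P^2}{\delta^2}\Pr(k>\Lambda).$$
Finally, $\Pr(k>\Lambda)\le\delta\,\mathbb E_\tau x(k)$ and $\min\{k,\Lambda\}\le m^2Px(k)$. ∎

By (5), Lemma 5 applies to $\sigma^*$ with $\xi=0$ and $A=C/\sqrt\delta$. Together with Lemma 6, this gives a first bound.

**Corollary 1.** In every equilibrium, $R\le C\sqrt\delta$ and $\mathbb E_\tau k\le CP/\sqrt\delta$.

### 3.4 Dispersion of bids

When $p$ is large, one unit of karma is cheap, and an agent who often ties would gain by bidding one more. The resulting spread of bids supplies rules that save and rules that spend.

**Lemma 7.** There is a constant $p_0\ge1$ such that, if $p\ge p_0$, there are rules $\sigma^+,\sigma^-$ with bids at most $B$ and
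$$\mathrm{pay}(\sigma^+)\ge p+cP,\qquad\mathrm{pay}(\sigma^-)\le p-cP,\qquad\mathrm{gap}(\sigma^+)+\mathrm{gap}(\sigma^-)\le R/2 .$$

*Proof.* By Corollary 1 and Lemma 4(i), we may make $R$ and $\lambda$ smaller than any given constant by choosing $\delta_0$ and $p_0$. Let $m_0=\min_{\tau,u}g_\tau\mu_\tau(u)$, and let $\rho_u$ be the equilibrium bid distribution of our type in state $u$. Then
$$\nu\ge m_0\rho_u,\qquad\mathbb E_{\rho_u}\gamma(u,b)\le R/m_0 .$$
Choose states with values $u'>u''$.

*Step 1: the surplus at $u'$ is bounded below.* For every $b$ we have $\psi(u')\ge(u'-u'')w(b)-\gamma(u'',b)$. The mean of $w$ under $\rho_{u''}$ is at least $m_0/2$. Averaging gives $\psi(u')\ge2c_3$ for a constant $c_3>0$.

*Step 2: no bid has probability above $1/2$ under $\rho_{u'}$.* Suppose that $b$ does. Then $\gamma(u',b)\le2R/m_0\le c_3$, so $u'-\lambda b\ge c_3$. Comparing $b$ with $b+1$ gives
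$$\gamma(u',b)\ge(u'-\lambda b)\big(w(b+1)-w(b)\big)-\lambda\ge c_3m_0/4-\lambda .$$
This is impossible for small $R$ and $\lambda$.

*Step 3: winning probabilities are spread out.* Put $\rho=\rho_{u'}$, and define $w_\rho$ from $\rho$ as $w$ is defined from $\nu$. Under $\rho$, the value $w_\rho(b)$ is the midpoint of the quantile interval of $b$. Its variance is therefore $(1-\sum_b\rho(b)^3)/12\ge1/16$. Since $\nu\ge m_0\rho$, independent draws $b,\tilde b\sim\rho$ satisfy
$$\mathbb E|w(b)-w(\tilde b)|\ge m_0\,\mathbb E|w_\rho(b)-w_\rho(\tilde b)|^2\ge m_0/8 .$$

*Step 4: construction.* In each state $u$, draw $b,\tilde b$ independently from $\rho_u$. Consider the rule that bids the larger draw and the rule that bids the smaller. Their gaps sum to $2R$. Their payments are $p\pm\Delta/2$, where $\Delta=\mathbb E|b\,w(b)-\tilde b\,w(\tilde b)|$. From $\lambda b\,w(b)=u\,w(b)-\psi(u)+\gamma(u,b)$ and Step 3,
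$$\lambda\Delta\ge u_{\min}m_0^2/8-2R .$$

In both rules, replace each bid above $B$ by a bid at most $B$ that attains $\psi(u)$. Gaps and payments do not increase. By Lemma 4(ii), each payment falls by at most $4R/\lambda$. For small $R$, the payments thus still lie on opposite sides of $p$, at distance at least $c/\lambda\ge cP$.

To obtain $\sigma^\pm$, follow the corresponding rule with probability $1/4$ and $\sigma^*$ with probability $3/4$. ∎

### 3.5 Liquid equilibria

Call an equilibrium *liquid* if $p\ge p_0$. This condition can be checked by observing the lump sum.

**Theorem 1.** Let Assumption 1 hold, and let $\delta_\tau\le\delta_0$ for all types.

(a) In every liquid equilibrium, each type satisfies $R_\tau\le C\delta_\tau L_\tau$ and $\mathbb E_\tau k\le CpL_\tau$.

(b) If $\bar k\ge C\max_\tau\delta_\tau^{-1/2}$, every equilibrium with average karma $\bar k$ is liquid.

(c) For every integer $\bar k\ge C\max_\tau L_\tau$, there is a liquid equilibrium with average karma $\bar k$.

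*Proof.* (a) Divide time into blocks of a constant length $n$. Consider the plan that follows $\sigma^-$ throughout a block if $S<0$ at its start, and $\sigma^+$ otherwise.

Put $z_j=S_{jn}/P$. Its increments are bounded by $a=nM_2$. By Lemma 7 and the Poisson equation, we can choose $n$ so that the conditional mean increment is at least $1$ when $z_j<0$ and at most $-1$ when $z_j\ge0$. With $\kappa=1/(2a^2)$, and whenever $|z_j|>a$,
$$\mathbb E\big[e^{\kappa|z_{j+1}|}\mid\text{past}\big]\le(1-\kappa+\kappa^2a^2)e^{\kappa|z_j|}=(1-\kappa/2)e^{\kappa|z_j|}.$$
When $|z_j|\le a$, the left side is at most $e^{2\kappa a}$. Hence $\sup_t\mathbb Ee^{\kappa|S_t|/P}\le C$. It follows that $\mathbb E|S_T|\le CP$ and, by Jensen's inequality,
$$\mathbb EZ\le\frac P\kappa\log\mathbb E\sum_{t\le T}e^{\kappa|S_t|/P}\le CPL .$$

By the definition of $\gamma$, the plan earns
$$\mathbb E\sum_{t<T}u_tI_t=\mathbb E\sum_{t<T}\psi(u_t)+\frac{\lambda p}\delta-\lambda\,\mathbb ES_T-\mathbb E\sum_{t<T}\gamma(u_t,b_t).$$
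Whichever rule is in use, the conditional mean of $\gamma(u_t,b_t)$ is at most the sum of the two rules' mean gaps in state $u_t$. That sum is bounded and has $\mu$-mean at most $R/2$. By (4) and Lemma 4, the plan therefore earns at least $(U^*-R/2)/\delta-C$.

Lemma 5 with $\xi=R/2$ and $A=CL$ gives
$$\frac R{2\delta}+c\,\mathbb E_\tau x(k)\le CL .$$
Lemma 6 and $P\le2p$ complete the proof of (a).

(b) Corollary 1 gives $\bar k\le C(p+1)\max_\tau\delta_\tau^{-1/2}$.

(c) Apply Proposition 1 of Appendix A with $K=0$ and $y_0=p_0$. It yields a liquid equilibrium with average karma at least $\bar k$. If $p=p_0$, then (a) bounds this average by $Cp_0\max_\tau L_\tau$, which is less than $\bar k$ once the constant in (c) is large. So $p>p_0$, and the average equals $\bar k$. ∎

## 4 Social welfare at equilibrium

In this section $\delta_\tau\le\delta_0$ for all types, and the equilibrium is liquid. By Lemma 4 and Theorem 1,
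$$c/P\le\lambda_\tau\le C/P,\qquad 1/P\le C\max_\tau L_\tau/\bar k . \tag{8}$$

Express each agent's urgency in karma as $v=u/\lambda_\tau$, and put
$$\Psi(v)=\max_b(v-b)w(b),\qquad G(v,b)=\Psi(v)-(v-b)w(b),\qquad\tilde R=\sum_\tau g_\tau R_\tau/\lambda_\tau .$$
The weighted welfare at equilibrium is
$$W=\sum_\tau g_\tau U_\tau/\lambda_\tau=\mathbb E[v\,w(b)]=\mathbb E\Psi(v)+p-\tilde R . \tag{9}$$

Let $v(q)$ and $\beta(q)$, for $q\in(0,1)$, be the quantile functions of $v$ and of $\nu$. A planner who sees types and urgencies can achieve weighted welfare at most
$$W^*=\tfrac12\mathbb E\max\{v,v'\}=\int_0^1v(q)\,q\,dq .$$
The set $J_b=\{q:\beta(q)=b\}$ is an interval of length $\nu(b)$ with midpoint $w(b)$. In particular, $p=\int_0^1\beta(q)\,q\,dq$.

### 4.1 Homogeneous agents

**Theorem 2.** With a single type, every liquid equilibrium satisfies
$$\mathrm{Loss}\le C\Big(\delta L+\frac{L^2}{\bar k^2}\Big).$$
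In particular, if $\bar k\ge C/\sqrt\delta$, every equilibrium has loss $O(\delta L^2)$.

*Proof.* Let $\Gamma=\int_0^1G(v(q),\beta(q))\,dq$. Then
$$\int_0^1v(q)\,w(\beta(q))\,dq=\mathbb E\Psi(v)+p-\Gamma .$$
By the rearrangement inequality the left side is at least $W$, so $0\le\Gamma\le\tilde R$. Subtracting (9) gives
$$W^*-W=\tilde R-\Gamma+\sum_b\int_{J_b}v(q)\,(q-w(b))\,dq . \tag{10}$$
A term of the sum vanishes unless $v(q)$ jumps inside $J_b$. The number of remaining bids is less than the number of urgency values.

Fix such a bid $b$. Put $a=\nu(b)$, and let $v^\circ$ be a possible value of $v$ nearest to $b$. We may subtract $v^\circ$ from $v(q)$ in the integral. Since $|v-v^\circ|\le2|v-b|$ and $|q-w(b)|\le a/2$, the term is at most
$$\int_{J_b\cap\{v(q)\ne v^\circ\}}a\,|v(q)-b|\,dq . \tag{11}$$

Next, $G(v,b)\ge a|v-b|/2-1$. For $v\ge b$ this follows by comparison with the bid $b+1$, and for $v<b$ it follows from $\Psi\ge0$. So wherever the integrand of (11) is at least $4$, it is at most $4G(v(q),b)$.

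Suppose that the integrand is below $4$ somewhere. There $|v(q)-b|\ge|v(q)-v^\circ|/2\ge cP$, by (8). Hence $a\le C/P$, and all such $q$ contribute at most $4a\le C/P$.

The sum in (10) is thus at most $4\Gamma+C/P$, and $W^*-W\le4\tilde R+C/P$. Multiplying by $\lambda$ gives $\mathrm{Loss}\le4R+C/P^2$. Now apply Theorem 1 and (8). ∎

### 4.2 Heterogeneous agents and fairness

Let $\Delta_0=\max_\tau\delta_\tau L_\tau+\max_\tau L_\tau/\bar k$.

**Theorem 3.** Every liquid equilibrium has the following properties.

(a) *Pareto efficiency.* No planner who observes types and urgencies can give every type a mean reward above $U_\tau+C\Delta_0$.

(b) *Robustness to other types.* Each type earns $U_\tau\ge D_\tau-C\Delta_0$.

(c) *Envy-freeness.* Suppose that type $\tau$ were given the bid distribution of another type and could couple it with its own urgency in any way. Its mean reward would be at most $U_\tau+C\delta_\tau L_\tau$.

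(d) *Ex-post fairness.* An agent of type $\tau$ that starts from the equilibrium distribution satisfies, for all $n\ge1$,
$$\mathbb E\Big|\frac1n\sum_{t<n}u_tI_t-U_\tau\Big|\le C\Big(\delta_\tau L_\tau+\frac1{\sqrt n}+\frac{L_\tau}n\Big).$$

*Proof.* The bid $\beta(q)+1$ wins with probability at least $q$. Together with $\Psi\ge0$, this gives $\Psi(v)\ge(v-\beta(q)-1)q$ for all $v\ge0$. So every nonnegative quantile function $v(\cdot)$ satisfies
$$\int_0^1\Psi(v(q))\,dq+p\ge\int_0^1v(q)\,q\,dq-\frac12 . \tag{12}$$

For the quantile function of the population, (9) and (12) give $W^*-W\le\tilde R+1/2$. With (8) and Theorem 1, this proves (a).

For the quantile function of $u/\lambda_\tau$ under $\mu_\tau$, inequality (12) reads $U_\tau^*\ge D_\tau-\lambda_\tau/2$. This proves (b).

The rule in (c) has payment $p$ by (2), so its value is at most $U_\tau^*$ by (7).

For (d), drop the type subscript and use the identity
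$$\begin{aligned}\sum_{t<n}u_tI_t-nU^*={}&\sum_{t<n}(u_t-\lambda b_t)(I_t-w(b_t))+\sum_{t<n}(\psi(u_t)-\mu(\psi))\\&+\lambda\sum_{t<n}(Y_t-p)+\lambda(k_0-k_n)-\sum_{t<n}\gamma(u_t,b_t).\end{aligned}$$
In the first sum, the terms with $b_t\le B$ form a martingale with bounded increments. By Lemma 4(ii), the terms with $b_t>B$ have total mean absolute value at most $4nR$. The second and third sums have mean absolute value $O(\sqrt n)$. The last two terms have mean absolute values $O(L)$ and $nR$. Since $U^*-U=R$, the claim follows. ∎

## 5 Sharpness of the bounds

Both examples have a single type whose urgency is independent across rounds.

### 5.1 The rate and the price level

**Theorem 4.** Let the urgency be $2$ with probability $1/32$ and $1$ otherwise. If $\delta$ is small and $\bar k\ge C/\sqrt\delta$, every equilibrium satisfies
$$\mathrm{Loss}\ge c\,\delta,\qquad c\,\bar k/L\le p\le C\,\bar k/L .$$

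*Proof.* Theorem 1 gives $p\ge c\bar k/L$, so $P$ is large.

*Step 1: agents are sometimes poor.* Draw a state from $d$ and simulate an equilibrium agent from it, with karma $k_t$ and bids $b_t$. A deviator starts in the same state and bids $H$ in round $0$ if $k_0\ge H$. In all other cases it copies the simulated bid when affordable, and bids $0$ otherwise. Its karma is always at least $k_t-H$.

By (6), it gains at least $c_2-u_{\max}\Pr(k<H)$ in round $0$. Later it misses a win of the simulated agent only if $k_t-b_t<H$, and then $k_{t+1}\le2H$. The deviation cannot be profitable, so
$$0\ge c_2-u_{\max}\Pr(k<H)-\frac{u_{\max}}\delta\Pr(k\le2H).$$
Hence $\Pr(k\le2H)\ge c\delta$.

*Step 2: poor agents cause misallocation.* Here $\eta=1/8$. Let $b_1$ be the least bid with $w(b_1)\ge15/16$. Lemma 3(ii) gives $b_1\ge p+c_1P$. By minimality, bids of at least $b_1-1$ have probability above $1/16$. So with probability at least $1/32$, an opponent has urgency $1$ and bids at least $b_1-1$.

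Call a round *adverse* if the agent has urgency $2$ and meets such an opponent. This has probability at least $2^{-10}$, independently of the past and of the agent's karma. Winning an adverse round lowers karma by at least $b_1-1-P\ge c_1P/2$.

An agent with $k\le xP$ therefore cannot win $n=\lfloor2x/c_1\rfloor+1$ adverse rounds in a row. By (3) and stationarity, $n\cdot\mathrm{Loss}\ge2^{-10n}\Pr(k\le xP)$. Thus, for $x\ge1$,
$$\mathrm{Loss}\ge e^{-Cx}\Pr(k\le xP).$$

Taking $x=2M_1$ gives $\mathrm{Loss}\ge c\delta$. Now take $x=2\bar k/P$, which is at least $1$ by (2). Markov's inequality and Theorem 2 give $\frac12e^{-C\bar k/P}\le C\delta L^2$. Hence $\bar k/P\ge cL$ for small $\delta$. ∎

### 5.2 Karma hoarding and non-uniqueness

Appendix B of [1] reports that agents who do not discount bid only $0$ or $1$. We show that similar behavior can persist under discounting, up to the threshold of Theorem 1(b).

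**Theorem 5.** Let the urgency be uniform on $\{4,5,6\}$. For every integer $\bar k$ with $1\le\bar k\le10^{-4}/\sqrt\delta$, there is an equilibrium with average karma $\bar k$ and $\mathrm{Loss}\ge1/100$.

*Proof.* Put $K=100\bar k$. In the *$K$-restricted economy*, a bid $b\ge2$ is allowed only if $k-b\ge K$. Proposition 1 gives an equilibrium of this economy with average karma $\bar k$. We show that the restriction does not bind.

Write $w_0=w(0)$ and $w_1=w(1)$. By Markov's inequality, bids of at least $2$ have probability at most $1/100$. Hence $w_1\ge w_1-w_0\ge0.495$.

*Step 1: $p\le0.52$.* Let $f(k)=(k-K)^+$. Since $Y\le\bar k+1\le K/2$,
$$f(k^+)\le f(k)-bI\,\mathbf 1\{b\ge2\}+Y\,\mathbf 1\{k>K/2\}.$$
Taking expectations shows that bids of at least $2$ contribute at most $p/50$ to $p$. The bid $1$ contributes $\nu(1)w_1\le\nu(1)(1-\nu(1)/2)\le1/2$. So $p\le0.52$, and $Y\in\{0,1\}$.

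*Step 2: $p\le w_1$.* Suppose otherwise, and let $j<K$. Karma crosses between $\{0,\dots,j\}$ and its complement only by the steps $j\to j+1$ and $j+1\to j$. The first has conditional probability at least $p(1-w_1)>0$. The second has conditional probability at most $w_1(1-p)<p(1-w_1)$. Balance of flows makes $\Pr(k=j)$ nondecreasing on $\{0,\dots,K\}$. Then $\bar k\ge K/2$, a contradiction.

*Step 3: karma is valuable.* We claim that
$$V(u,k+1)-V(u,k)\ge1.8/w_1\qquad\text{for }k\le K. \tag{13}$$
Let an agent with karma $k+1$ copy an optimal agent with karma $k$, except that it bids $1$ when the other bids $0$. It does so until one such bid wins, say after $N$ rounds in total. From then on their karma agrees and it copies exactly. This strategy is feasible in the restricted economy.

Each modified bid gains at least $4(w_1-w_0)$ in expectation and ends the process with probability $w_1$. Therefore
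$$V(u,k+1)-V(u,k)\ge\frac{1.98}{w_1}\,\mathbb E\alpha^N .$$

Let $\kappa=\sqrt{30\delta}$, and let $k_t$ be the karma of the optimal agent. Put $\zeta_t=e^{-\kappa(k_t+5)}$ for $t<N$ and $\zeta_N=1$. We check that $\alpha^t\zeta_t$, stopped at $N$, is a submartingale.

- If $b_t\ge1$, karma falls by at least $X=I'-Y$, where $I'$ is Bernoulli$(w_1)$ and independent of $Y$. Steps 1 and 2 give $\mathbb EX\ge0$ and $\mathbb EX^2\ge w_1(1-p)\ge1/5$. Since $e^y\ge1+y+y^2/3$ on $[-1,1]$, the mean of $\zeta$ grows by a factor of at least $1+\kappa^2/15=1+2\delta$.
- If $b_t=0$, the factor is at least $w_1e^{5\kappa}+(1-w_1)e^{-\kappa}\ge1+\kappa\ge1+2\delta$.

As $\alpha(1+2\delta)\ge1$, the process is a bounded submartingale. Hence $\mathbb E\alpha^N\ge e^{-\kappa(K+5)}\ge e^{-0.06}$, which proves (13).

*Step 4: forbidden bids are not optimal.* Let $F(j)=\mathbb EV(u,j+Y)$ with $u\sim\mu$. This function is nondecreasing, and the value of bidding $b$ is
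$$Q(b)=u\,w(b)+\alpha\big[w(b)F(k-b)+(1-w(b))F(k)\big].$$
Let $2\le b\le k$ and $k-b<K$. By (13), $F(k-1)-F(k-b)\ge1.8/w_1$. Hence
$$Q(1)-Q(b)\ge-6(w(b)-w_1)+\frac{1.8\,\alpha\,w(b)}{w_1}\ge w(b)\Big[\frac{1.8\,\alpha}{w_1}-6(1-w_1)\Big]>0,$$
because $6w_1(1-w_1)\le1.5$. So we have an equilibrium of the unrestricted economy.

*Step 5: the loss.* Each urgency value occurs together with one of the bids $0,1$ with joint probability at least $(1/3-1/100)/2>0.16$. Two of the three values share this bid. When such agents meet, the more urgent one loses with probability $1/2$. By (3), $\mathrm{Loss}\ge0.16^2/2>1/100$. ∎

**Corollary 2** (Non-uniqueness). In the economy of Theorem 5, let $\delta$ be small and let $\bar k$ be an integer with $CL\le\bar k\le10^{-4}/\sqrt\delta$. Then there are two equilibria with average karma $\bar k$ and different efficiency.

*Proof.* Theorems 1(c) and 2 give an equilibrium with loss below $1/100$ when $C$ is large and $\delta$ is small. Theorem 5 gives the other. ∎

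For instance, with $\bar k=\lceil\delta^{-1/4}\rceil$, the loss of one equilibrium tends to $0$ as $\delta\to0$, while the loss of another stays above $1/100$.

## 6 Conclusion

Under pay bid to society, patient self-interested agents reach an almost optimal allocation in every stationary equilibrium, provided that there is enough karma. A supply of order $1/\sqrt{1-\alpha}$ per agent suffices, and this order is necessary in general. A larger supply raises the level of bids and does not weaken the guarantee. For a given population, a designer can also certify efficiency by checking that the lump sum exceeds a constant.

The results have several limits. The constants are not optimized, so the theorems give no numerical guarantee at the parameters simulated in [1]. A logarithmic gap remains between Theorems 2 and 4. The proofs use the bounded, guaranteed income of PBS and do not cover *pay bid to peer*. Finite populations and non-stationary equilibria are not treated. Finally, Corollary 2 raises the question of which equilibrium learning dynamics select.

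## Appendix A Existence of the equilibria used above

Recall that in the $K$-restricted economy a bid $b\ge2$ requires $k-b\ge K$. The case $K=0$ is the original economy.

**Proposition 1.** Let $\bar k\ge1$ and $K\ge0$ be integers, and let $y_0\ge0$. The $K$-restricted economy has an equilibrium with $p\ge y_0$ whose average karma is finite and at least $\bar k$. The average equals $\bar k$ if $y_0=0$ or $p>y_0$.

*Proof.* Describe a population by the joint law $m$ of $(\tau,u,k,b)$, with $b$ feasible. An *environment* $(\nu,y)$ consists of a bid distribution and a mean lump sum. In each state, the optimal $V$ and $Q$ are continuous in $(\nu,y)\in\ell^1\times\mathbb R_+$, being uniform limits of finite-horizon values.

*Step 1: a perturbed fixed point.* Fix $\epsilon\in(0,1)$. Let $\mathcal M$ be the set of laws with type fractions $g$ that satisfy $\mathbb Ek\le\bar k+y_0/\epsilon$ and $\mathbb Ek^2\le A_\epsilon$. This set is convex and compact in $\ell^1$. The bid distribution $\nu(m)$ and the payment $p(m)$ are continuous on it. Put $y(m)=\max\{p(m),y_0\}$.

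Let $\Phi(m)$ be the set of laws $m'$ with two properties:

- The law $m'$ uses only bids that are optimal in the environment $(\nu(m),y(m))$.
- The state distribution of $m'$ arises from $m$ by one round in that environment, after which karma is reset to $\bar k$ with probability $\epsilon$.

The new mean is $(1-\epsilon)(\mathbb Ek+y-p)+\epsilon\bar k\le\bar k+y_0/\epsilon$. The new second moment is at most
$$(1-\epsilon)\big(\sqrt{A_\epsilon}+\bar k+y_0/\epsilon+1\big)^2+\epsilon\bar k^2,$$
which is at most $A_\epsilon$ when $A_\epsilon$ is large. So $\Phi$ maps $\mathcal M$ into itself, with nonempty convex values and a closed graph.

By the Kakutani–Fan–Glicksberg theorem [22], such a correspondence on a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point $m_\epsilon$. It satisfies
$$\epsilon(\mathbb Ek-\bar k)=(1-\epsilon)(y_\epsilon-p_\epsilon)\ge0. \tag{14}$$
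Thus either $\mathbb Ek=\bar k$ and $y_\epsilon=p_\epsilon\le\bar k$, or $y_\epsilon=y_0$. In both cases the mean bid is at most $2\max\{\bar k,y_0\}$.

*Step 2: passing to the limit.* An agent with large karma $k$ can bid $\lfloor\sqrt k\rfloor$ for $\lfloor\sqrt k/2\rfloor$ rounds. As $k\to\infty$, its value therefore tends to the value of always winning, uniformly in $\epsilon$. Consequently, optimal bids at karma $k$ satisfy $w_\epsilon(b)\ge1-\omega(k)$, where $\omega(k)\downarrow0$ does not depend on $\epsilon$.

A group of mass $a$ wins with average probability at most $1-a/2$. So the agents with karma at least $k$ have mass at most $2\omega(k)$, and the laws $m_\epsilon$ are tight.

Along a sequence $\epsilon\to0$, we have $m_\epsilon\to m$ in $\ell^1$ and $y_\epsilon\to y\ge y_0$. The law $m$ is stationary and optimal in the environment $(\nu(m),y)$. Its bids have finite mean, so $k^+-k$ is integrable. Dominated convergence in $\mathbb E[\min\{k^+,n\}-\min\{k,n\}]=0$ gives $y=p(m)$. After assigning optimal bids to states of mass zero, we obtain an equilibrium.

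*Step 3: no karma is lost in the limit.* Choose an integer $b_0\ge2y$ with $w(b_0)<1$. If $\nu(m)$ has a largest atom, take that atom; otherwise any large integer works.

For small $\epsilon$ and all $k$ above a fixed level, optimal bids exceed $b_0$ and win with probability at least $1/2$. Before the reset, we then have $k^+-k\le Y-(b_0+1)I$. The right side is bounded and has mean at most $-1/4$. For some $\kappa>0$ and $A$ independent of $\epsilon$, it follows that in every state, resets included,
$$\mathbb E\,e^{\kappa k^+}\le(1-\kappa/8)e^{\kappa k}+A .$$
Lemma 1 bounds $\mathbb Ee^{\kappa k}$ under $m_\epsilon$ uniformly, so the average karma converges along the sequence.

By (14), the limit is at least $\bar k$. If $y_0=0$ or $y>y_0$, then $y_\epsilon=p_\epsilon$ for small $\epsilon$, and the limit equals $\bar k$. ∎
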